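# On the Ridges of the Analytic Wavelet Transform

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wavelet ridge analysis is given a foundation that covers every signal of finite energy, with no assumption of slow modulation or of separated components. For any smooth, well-localized analytic wavelet, the energy on the amplitude ridges is shown to be comparable to the energy of the signal, and the energy of the transform to decay exponentially with distance from the ridges. For the Morlet wavelet and the generalized Morse wavelets with $\gamma\ge1$, a least-squares fit to samples taken along the ridges then recovers the signal at a rate that is the same for all signals. The error is controlled by the energy of any ridges left out, plus a negative power of the logarithm of the data precision. This logarithm cannot be removed from the stability estimate. The samples may be transform values at ridge scales rounded to a fixed grid. For the Morlet wavelet and for rational $\gamma$ they may instead be taken at the exact ridge, together with finitely many derivatives; Cauchy wavelets need no derivatives.

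## I. Introduction

This paper determines how much of an arbitrary signal is captured by the ridges of its analytic wavelet transform (AWT). A ridge is a curve along which the modulus of the transform is a local maximum in scale. The restriction of the transform to its ridges is known as the skeleton. Two principles underlie its use: that the ridges mark where the energy of the signal lies, and that the signal can be rebuilt from the skeleton [1]–[3].

These principles have been justified for special signals. Delprat *et al.* [1] used stationary phase, and Mallat [4] bounded the error for weak modulation. Lilly and Olhede [5] went further, expanding the bias of the ridge estimate in a hierarchy of modulation terms that is useful when a stability parameter is small. The theory of synchrosqueezing [6] requires slowly varying, well-separated components. So does the recent analysis of noisy ridges by Liu, Sheu, and Wu [7], who leave open the meaning of ridges for a general square-integrable signal. Carmona, Hwang, and Torrésani [2], [3] introduced penalized reconstructions from the skeleton and demonstrated them numerically. We know of no error bound for such a reconstruction that holds for all signals.

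A related problem gives reason for caution. The maxima in *time* of a real dyadic wavelet transform yield excellent reconstructions in practice [8], yet they need not determine the signal [9], [10].

The purpose of this paper is to prove both principles for all signals of finite energy. The central result states that a linear reconstruction $\widehat x$ from ridge samples of relative precision $\delta$ obeys

$$
\|\widehat x-x\|\le C\,\varepsilon+\frac{C\,\|x\|}{[\ln(e+1/\delta)]^{\kappa}}, \tag{1}
$$

where $\varepsilon^2$ is the energy on the ridges that were not used. The constants $C$ and $\kappa>0$ do not depend on the signal. Thus the modulation bias studied in [5] can be removed entirely when all ridges are kept, however strong the modulation may be.

Section II fixes the setting. Section III shows that the energy of the transform lies near its ridges. Section IV uses this to prove (1) and examines the limits on the rate. A discussion follows, and the technical estimates are proved in the appendices.

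## II. Background

### A. The Analytic Wavelet Transform

A *signal* is a function $x\in L^2(\mathbb R)$ whose Fourier transform $X(\omega)$ vanishes for $\omega<0$. A real-valued record is represented by its analytic part. With the normalization of [5], the AWT is

$$
W_x(t,s)=\frac1{2\pi}\int_0^\infty\Psi^*(s\omega)X(\omega)e^{i\omega t}\,d\omega .
$$

We write $W_x^\Phi$ when $\Psi^*$ is replaced by another filter $\Phi$. Let $z=(t,s)$, let $d\mu=dt\,ds/s$, and let $\|\cdot\|_\mu$ be the norm of $L^2(\mu)$. Plancherel's theorem gives

$$
\int W_x^\Phi\,(W_y^\Theta)^*\,d\mu=\langle x,y\rangle\int_0^\infty\Phi\,\Theta^*\,\frac{d\omega}{\omega}. \tag{2}
$$

In particular $\|W_x\|_\mu^2=c_\psi\|x\|^2$, with $c_\psi=\int_0^\infty|\Psi|^2d\omega/\omega$.

Distance in the time/scale plane is the hyperbolic distance $d$ of the metric $(dt^2+ds^2)/s^2$. It satisfies

$$
e^{d(z,z')}\le\frac{(s+s'+|t-t'|)^2}{ss'}. \tag{3}
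$$

Throughout, $c$ and $C$ are positive constants that depend only on the wavelet and, where one is used, on the scale grid.

### B. Classes of Analytic Wavelets

**Definition 2.1 (Regular and Morse-Like Wavelets).** A wavelet is *regular* if $\Psi$ is smooth and not identically zero on $(0,\infty)$ and, for some $\beta>0$,

$$
|(\omega\partial_\omega)^k\Psi(\omega)|\le C_{k,n}\,\omega^\beta(1+\omega)^{-n}\qquad\text{for all }k,n\ge0 .
$$

It is *Morse-like* if $\Psi$ is real on $(0,\infty)$ and extends holomorphically to a sector $|\arg\omega|<\theta$ in which

$$
c|\omega|^\beta e^{-C|\omega|^\gamma}\le|\Psi(\omega)|\le C|\omega|^\beta e^{-c|\omega|^\gamma} \tag{4}
$$

for some $\beta>0$ and $\gamma\ge1$.

Morse-like wavelets are regular, by Cauchy's estimates.

**Definition 2.2 (Wavelets of Finite Order).** Let $p>q\ge1$ or $p=q=1$, and set

$$
J=\{(j,k):\ j,k\ge0,\ j+k<p,\ k<q\}.
$$

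A Morse-like wavelet has *order* $(p,q)$ if, for real constants $a_{jk}$ with $a_{p0}\neq0$,

$$
\omega^q\Psi^{(q)}=a_{p0}\,\omega^p\Psi+\sum_{(j,k)\in J}a_{jk}\,\omega^{j+k}\Psi^{(k)} . \tag{5}
$$

The generalized Morse wavelets $\Psi\propto\omega^\beta e^{-\omega^\gamma}$ [11] are regular for all $\beta,\gamma>0$, and are Morse-like for $\gamma\ge1$. If $\gamma=p/q\ge1$ in lowest terms, they have order $(p,q)$, because

$$
\prod_{r=0}^{q-1}(\omega\partial_\omega-\beta-r\gamma)\,\Psi=(-\gamma)^q\omega^p\Psi .
$$

The cases $\gamma=1,2,3$ are the Cauchy, derivative-of-Gaussian, and Airy families.

The Morlet wavelet $\Psi\propto e^{-\omega^2/2}(e^{\omega_0\omega}-1)$, with $\omega_0>0$, is Morse-like with $\beta=1$ and $\gamma=2$. It has order $(4,2)$, since $(\partial_\omega+\omega)(\partial_\omega+\omega-\omega_0)\Psi=0$.

### C. Ridges and Skeletons

**Definition 2.3 (Ridge Points).** A point $(t,s)$ with $W_x(t,s)\ne0$ is a *ridge point* of $x$ if $s$ is a local maximum of $|W_x(t,\cdot)|$. The *ridge amplitude* $m_l(t)$ is the supremum of $|W_x(t,s)|$ over the ridge points in the octave $2^l\le s<2^{l+1}$. It is zero if there are none.

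These are the amplitude ridge points of [5], with degenerate maxima allowed. They form a countable union of compact sets, so each $m_l$ is measurable.

**Definition 2.4 (Skeletons).** A *skeleton* of $x$ consists of measurable sets $T_l\subset\mathbb R$ and measurable functions $s_l:T_l\to[2^l,2^{l+1})$, for $l\in\mathbb Z$, such that every $(t,s_l(t))$ is a ridge point. Its *neglected energy* is

$$
\varepsilon^2=\sum_l\int_{\mathbb R\setminus T_l}m_l(t)^2\,dt .
$$

The skeleton is *complete* if $\varepsilon=0$.

A skeleton thus keeps at most one ridge point per octave at each time, and may omit whatever ridges the analyst wishes. By measurable selection, every signal has a complete skeleton on which $|W_x(t,s_l(t))|\ge m_l(t)/2$.

### D. Outstanding Questions

Once slow modulation is no longer assumed, three questions arise.

1. Must a signal have ridges near the places where its transform has energy?
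2. Can the signal be recovered from its skeleton, with an accuracy that does not depend on the signal?
3. What is lost when only some of the ridges are kept?

## III. Concentration of Energy Near Ridges

In this section the wavelet is only assumed to be regular.

### A. A Local Majorant

Put $b=\beta/2$ and fix an integer $n_0>1+2b$. The size of a filter is measured by

$$
[\Phi]=\max_{k\le n_0}\ \sup_{\omega>0}\ \omega^{-b}(1+\omega)^{n_0}\,|(\omega\partial_\omega)^k\Phi(\omega)| .
$$

The local size of a transform is measured by

$$
M_x(z)=\int k_b(z,z')\,|W_x(z')|\,d\mu(z'),\qquad k_b(z,z')=\frac{(ss')^b}{(s+s'+|t-t'|)^{1+2b}} .
$$

A bounded positive function $w$ is an *$\eta$-slow weight* if $w(z)\le e^{\eta d(z,z')}w(z')$ for all $z,z'$.

**Lemma 1.** *For every signal $x$:*

*(a) $|W_x^\Phi(z)|\le C[\Phi]\,M_x(z)$.*

*(b) $M_x(z)\le e^{Cd(z,z')}M_x(z')$.*

*(c) If $w$ is $\eta$-slow with $\eta\le b/2$, then $\|wM_x\|_\mu\le C\|wW_x\|_\mu$, and there is a signal $y$ with $\|wW_x-W_y\|_\mu\le C\eta\|wW_x\|_\mu$.*

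The proof is in Appendix A. By (a), each derivative $s^{j+k}\partial_t^j\partial_s^kW_x$ is bounded by a constant times $M_x$.

### B. Variation of the Modulus Across Scale

Ridges could avoid the energy only if the modulus were nearly constant over a long range of scales. The next lemma rules this out. Define two isometries of $L^2(\mu)$ by

$$
\mathcal H_uf(t,s)=f(t+us,s),\qquad \mathcal V_uf(t,s)=f(t,e^us).
$$

**Lemma 2.** *There is a step $u\in(0,\ln2]$ such that every signal satisfies*

$$
\big\|\,\mathcal V_u|W_x|-|W_x|\,\big\|_\mu\ge c\,\|W_x\|_\mu .
$$

*Proof.* Write $W=W_x$, $a=|W|$, $D_t=s\partial_t$, and $D_s=s\partial_s$. These operators replace a filter $\Phi$ by $i\omega\Phi$ and $\omega\Phi'$, respectively. By (2), the first and second derivatives of $W$ formed with them have norm at most $C\|x\|$. Also by (2),

$$
\Im\int D_tW\,(D_sW)^*\,d\mu=\|x\|^2\int_0^\infty\omega\,\Re\{\Psi^*\Psi'\}\,d\omega=-\frac{\|x\|^2}{2}\int_0^\infty|\Psi|^2d\omega . \tag{6}
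$$

Where $W=ae^{i\phi}\neq0$, we have

$$
\Im\{D_tW(D_sW)^*\}=(aD_t\phi)\,D_sa-(aD_s\phi)\,D_ta .
$$

On the zero set of $W$ the gradient of $W$ vanishes almost everywhere. Since $|aD_t\phi|\le|D_tW|$ and $|aD_s\phi|\le|D_sW|$, the Cauchy–Schwarz inequality turns (6) into

$$
c\|x\|\le\|D_ta\|_\mu+\|D_sa\|_\mu . \tag{7}
$$

We next pass from derivatives to differences. If $f$ is a smooth complex function with $f(0)\ne0$, projecting its Taylor formula onto the direction of $f(0)$ gives

$$
|f(\pm u)|\ge|f(0)|\pm u\,|f|'(0)-\int_0^u(u-r)\,|f''(\pm r)|\,dr .
$$

Choose the sign that makes the middle term nonnegative. Applying this along vertical and horizontal lines and taking norms, we obtain

$$
\|D_sa\|_\mu\le\frac2u\|\mathcal V_ua-a\|_\mu+Cu\|x\|,\qquad
\|D_ta\|_\mu\le\frac2u\|\mathcal H_ua-a\|_\mu+Cu\|x\| . \tag{8}
$$

Finally, horizontal differences are controlled by vertical ones. The identity $\mathcal H_u\mathcal V_r=\mathcal V_r\mathcal H_{ue^{-r}}$ yields

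$$
\|\mathcal H_ua-a\|_\mu\le2\|\mathcal V_ra-a\|_\mu+ue^{-r}\|D_tW\|_\mu .
$$

Take $r=nu$ with $n$ a positive integer, so that $\|\mathcal V_ra-a\|_\mu\le n\|\mathcal V_ua-a\|_\mu$. Then (7) and (8) give

$$
c\|x\|\le\frac{2+4n}{u}\,\|\mathcal V_ua-a\|_\mu+C(u+e^{-nu})\|x\| .
$$

Choosing $u$ small and then $n$ large absorbs the last term. ∎

Analyticity enters through (6), where negative frequencies would contribute with the opposite sign. That step is akin to the winding-number proof of the Balian–Low theorem [12]. The last step is Mautner's argument for the affine group [13].

### C. Two Theorems

**Theorem 1 (The Ridge Energy Theorem).** *For every regular wavelet and every signal,*

$$
c\|x\|^2\le\sum_l\int m_l(t)^2\,dt\le C\|x\|^2 . \tag{9}
$$

*Moreover, there is $\eta\in(0,b/2]$, depending only on the wavelet, such that every $\eta$-slow weight satisfies*

$$
\|wW_x\|_\mu^2\le C\sum_l\int w(t,2^l)^2\,m_l(t)^2\,dt . \tag{10}
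$$

*Proof.* By Lemma 1, $m_l(t)\le CM_x(t,s)$ for every $s$ in the $l$th octave, and $\|M_x\|_\mu\le C\|x\|$. This gives the upper bound in (9). The lower bound is (10) with $w=1$.

To prove (10), let $a=|W_x|$ and apply Lemma 2 to the signal $y$ of Lemma 1(c). This gives

$$
\|\mathcal V_u(wa)-wa\|_\mu\ge(c-C\eta)\|wa\|_\mu .
$$

We also have $|\mathcal V_uw-w|\le C\eta\,\mathcal V_uw$ and $|\mathcal V_ua-a|^2\le|\mathcal V_ua^2-a^2|$. Hence, for small $\eta$,

$$
c\|wa\|_\mu^2\le\int w^2\,|\mathcal V_ua^2-a^2|\,d\mu . \tag{11}
$$

Fix $t$ and $\sigma\in[0,u)$. Let $e_k$ and $w_k$ be the values of $a^2$ and $w^2$ at $(t,e^{\sigma+ku})$. For almost every $(t,\sigma)$ the sequence $e_k$ is summable. Call $k$ a *peak* if $e_{k-1}\le e_k>e_{k+1}$. Summation by parts against the sign of $e_{k+1}-e_k$, taken to be $+1$ at ties, gives

$$
\sum_kw_k|e_{k+1}-e_k|\le2\sum_{\text{peaks}}w_ke_k+C\eta\sum_kw_ke_k . \tag{12}
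$$

At a peak, the maximum of $a(t,\cdot)$ between the two neighboring scales is attained at an interior point, which is a ridge point. If that point lies in the $l$th octave, then $w_ke_k\le Cw(t,2^l)^2m_l(t)^2$. Each $l$ arises from a bounded number of peaks.

Integrating (12) over $t$ and $\sigma$ therefore bounds the right side of (11) by

$$
C\sum_l\int w(t,2^l)^2m_l(t)^2\,dt+C\eta\|wa\|_\mu^2 .
$$

The last term is finite, and is absorbed when $\eta$ is small. ∎

A *cell* is a set $Q=I\times[2^l,2^{l+1})$, where $I$ is a dyadic interval of length $|I|=2^l$. Its lower left corner is denoted $z_Q$. All cells have the same hyperbolic diameter, and $\mu(Q)=|I|\ln2$. Given a skeleton and a number $\alpha>0$, call $Q$ *occupied* if $|T_l\cap I|\ge\alpha|I|$. Let $\Gamma$ be the union of the occupied cells.

**Theorem 2 (The Ridge Localization Theorem).** *For every regular wavelet there is $\alpha>0$ such that, for every signal, every skeleton, and every $R\ge0$,*

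$$
\int_{d(z,\Gamma)\ge R}|W_x|^2\,d\mu\le C\left(e^{-2\eta R}\|x\|^2+\varepsilon^2\right). \tag{13}
$$

*Proof.* We use an exponential weight, in the manner of Combes and Thomas [14]. Apply (10) with

$$
w(z)=\exp\big(\eta\min\{d(z,\Gamma),R\}\big),
$$

where the distance to the empty set is infinite. Split the right side of (10) into three parts.

- The times $t\notin T_l$ contribute at most $Ce^{2\eta R}\varepsilon^2$.
- In occupied cells $w=1$, so by (9) these contribute at most $C\|x\|^2$.
- In an unoccupied cell, $w(t,2^l)m_l(t)\le C\inf_Q(wM_x)$, and the times in $T_l\cap I$ have measure less than $\alpha|I|$. Together these contribute at most $C\alpha\|wM_x\|_\mu^2\le C\alpha\|wW_x\|_\mu^2$.

The constants do not depend on $\alpha$, so the third part is absorbed when $\alpha$ is small. Thus $\|wW_x\|_\mu^2\le C\|x\|^2+Ce^{2\eta R}\varepsilon^2$. Since $w=e^{\eta R}$ on the region in (13), the result follows. ∎

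This value of $\alpha$ is fixed from now on.

### D. Comments and Interpretation

Theorem 1 shows that repeated ridge extraction exhausts any signal at a geometric rate. Let $r_0=x$. Let $S_n$ evaluate the AWT on a complete skeleton of $r_n$ along which $|W_{r_n}|\ge m_l/2$. Then $\|S_n\|^2\le C$ by Lemma 1, and $\|S_nr_n\|^2\ge c\|r_n\|^2$ by (9). Hence

$$
r_{n+1}=r_n-C^{-1}S_n^*S_nr_n\qquad\text{satisfies}\qquad\|r_{n+1}\|^2\le(1-c/C)\|r_n\|^2 .
$$

Each subtracted term is a superposition of wavelets centered on ridges.

Nothing like (9) holds for the spectrogram. With a fixed Gaussian window, a Gaussian pulse of short duration $\tau$ has a single ridge, at constant frequency. The energy on that ridge is at most $C\|x\|_{L^1}^2=O(\tau)\|x\|^2$.

## IV. Reconstruction From Ridges

The wavelet is now assumed to be Morse-like.

### A. Sampling Along a Skeleton

**Definition 4.1 (Ridge Samples).** Fix a skeleton of $x$. For any signal $y$ and any $t\in T_l$, define $Sy(l,t)$ by one of the following rules.

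- *Exact rule*, for a wavelet of order $(p,q)$. Here $Sy(l,t)$ is the vector of values $s^{j+k}\partial_t^j\partial_s^kW_y$, for $(j,k)\in J$, at the ridge point $(t,s_l(t))$.
- *Grid rule*, for a wavelet with $\gamma>1$ or of order $(1,1)$. Fix a number $N\ge1$ of scales per octave. Here $Sy(l,t)$ is the single value $W_y(t,\bar s)$, where $\bar s$ is $s_l(t)$ rounded down to the grid $2^{\mathbb Z/N}$.

The norm of the samples is given by $\|Sy\|^2=\sum_l\int_{T_l}|Sy(l,t)|^2dt$.

The operator $S$ is linear, and $\|S\|\le C$ by Lemma 1. The grid rule reflects numerical practice, in which the transform is computed at finitely many scales per octave. For Cauchy wavelets the exact rule uses only the values of the transform. For Airy wavelets it uses $W$, $\partial_tW$, and $\partial_t^2W$, which are the quantities evaluated along ridges in [5].

The following lemma spreads smallness of the samples to a large neighborhood of an occupied cell.

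**Lemma 3.** *For either rule there are constants $c_0>0$ and $L_0$ with the following property. Let $Q=I\times[2^l,2^{l+1})$ be a cell, let $y$ be a signal, and let $L\ge L_0$. Suppose that*

$$
|Sy(l,t)|\le e^{-L}M_y(z_Q)
$$

*on a subset of $T_l\cap I$ of measure at least $\alpha|I|/2$. Then*

$$
|W_y(z)|\le CL^{-c_0}M_y(z)\qquad\text{whenever }d(z,Q)\le c_0\ln L .
$$

The proof is in Appendices B and C. It assumes no smoothness of the ridge.

### B. Theorem

**Theorem 3 (The Ridge Reconstruction Theorem).** *For either sampling rule there are constants $C$ and $\kappa\in(0,1]$, independent of the signal and of the skeleton, for which the following statements hold. Put*

$$
\ell(\delta)=[\ln(e+1/\delta)]^{-\kappa},
$$

*and let $0<\delta\le1$.*

*(i) Let $x$ be any signal, with a skeleton of neglected energy $\varepsilon^2$. Let the data $D$ satisfy $\|D-Sx\|\le\delta\|x\|$. Then $\widehat x=(S^*S+\delta)^{-1}S^*D$ satisfies*

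$$
\|\widehat x-x\|\le C\big(\varepsilon+\ell(\delta)\|x\|\big).
$$

*(ii) Let $x$ and $x'$ have norm at most one, and let $S$ and $S'$ sample along complete skeletons of $x$ and $x'$. If $\|S(x-x')\|\le\delta$ and $\|S'(x-x')\|\le\delta$, then*

$$
\|x-x'\|\le C\ell(\delta).
$$

*Proof.* Both parts follow from the inequality

$$
|\langle x,y\rangle|\le C\big(\varepsilon+\ell(\delta)\|x\|\big)\left(\|y\|+\frac{\|Sy\|}{\delta}\right), \tag{14}
$$

which we prove for every signal $y$ and every $\delta>0$.

Since $\kappa\le1$, the ratio $\ell(\delta)/\delta$ is decreasing. It therefore suffices to treat the case $\|y\|=1$ and $\|Sy\|\le\delta$. Put $L=\frac12\ln(1/\delta)$. If $L<L_0$, then $\ell(\delta)\ge c$ and the Cauchy–Schwarz inequality gives (14). So assume $L\ge L_0$, and set $R=c_0\ln L$.

Call an occupied cell *quiet* if

$$
\int_{T_l\cap I}|Sy(l,t)|^2dt\le\tfrac12\alpha\,\delta\,|I|\,M_y(z_Q)^2,
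$$

and *loud* otherwise. By Chebyshev's inequality, every quiet cell satisfies the hypothesis of Lemma 3. On the set $\Omega_1$ of points within distance $R$ of a quiet cell we thus have

$$
\int_{\Omega_1}|W_y|^2d\mu\le CL^{-2c_0}\|M_y\|_\mu^2\le CL^{-2c_0}.
$$

The loud cells satisfy

$$
\sum_{\text{loud}}|I|\,M_y(z_Q)^2\le C\delta^{-1}\|Sy\|^2\le C\delta .
$$

The $R$-neighborhood of a cell has measure at most $Ce^{CR}|I|$, and on it $|W_y|\le Ce^{CR}M_y(z_Q)$ by Lemma 1. On the union $\Omega_2$ of these neighborhoods over the loud cells,

$$
\int_{\Omega_2}|W_y|^2d\mu\le Ce^{CR}\delta=CL^Ce^{-2L}.
$$

Outside $\Omega_1\cup\Omega_2$ we have $d(z,\Gamma)\ge R$, so Theorem 2 bounds the energy of $W_x$ there. Splitting the integral (2) into these regions gives

$$
|\langle x,y\rangle|\le C\|x\|\left(L^{-c_0}+L^Ce^{-L}\right)+C\left(L^{-\eta c_0}\|x\|+\varepsilon\right).
$$

This proves (14) with $\kappa=\min\{1,c_0,\eta c_0\}$.

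For (i), take $\|x\|=1$. The signal $\widehat x$ minimizes $\|Sy-D\|^2+\delta\|y\|^2$ over $y$. Comparison with $x$ shows that

$$
\|S\widehat x-D\|^2+\delta\|\widehat x\|^2\le\delta^2+\delta .
$$

So $\|\widehat x\|^2\le1+\delta$, and the error $y=x-\widehat x$ has $\|Sy\|\le3\sqrt\delta$. Apply (14) with $\delta^{1/4}$ in place of $\delta$, and note that $\ell(\delta^{1/4})\le4\ell(\delta)$. This gives

$$
\|y\|^2=\|\widehat x\|^2-1+2\Re\langle x,y\rangle\le\delta+C\big(\varepsilon+\ell(\delta)\big)\big(\|y\|+3\delta^{1/4}\big).
$$

Since $\delta^{1/4}\le C\ell(\delta)$, part (i) follows.

For (ii), let $y=x-x'$ and apply (14) to both signals, with $\sqrt\delta$ in place of $\delta$. Then

$$
\|y\|^2\le|\langle x,y\rangle|+|\langle x',y\rangle|\le C\ell(\delta)\big(\|y\|+\sqrt\delta\big),
$$

which gives the claim. ∎

### C. Comments and Interpretation

The substance of Theorem 3 is its uniformity. Uniqueness alone is sometimes easy. The Cauchy transform, for example, is a holomorphic function up to a fixed factor [15], so its values on any arc determine the signal. Analytic continuation, however, gives no rate that holds for all signals. Such rates normally require a prior bound on smoothness and duration. Here only the energy is bounded, and Theorem 2 takes the place of the prior: the ridges of each signal pass close to nearly all of its energy.

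The theorem also answers the third question of Section II-D. Discarding weak ridges costs at most a constant times their root energy $\varepsilon$, which can be computed from the transform. If $|W_x(t,\cdot)|$ has just one local maximum at each time, that ridge is a complete skeleton, and the reconstruction from exact data converges to $x$ as $\delta\to0$.

The proof uses the position of a sample only through the octave containing it. Errors in locating the ridge within its octave therefore do no harm, provided that $S$ and $D$ refer to the same points.

### D. A Limit on the Rate

**Theorem 4 (The Logarithmic Barrier).** *Take a generalized Morse wavelet with $\gamma\ge1$, and either sampling rule that applies to it. For all small $\delta$ there are signals $x_+$ and $x_-$ of norm one such that $\|S(x_+-x_-)\|\le\delta$ for every skeleton of either signal, while*

$$
\|x_+-x_-\|\ge c\,[\ln(1/\delta)]^{-\beta/\gamma}.
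$$

*Proof.* The construction, given in Appendix D, adds a weak high-frequency component that creates no ridge at its own scale. ∎

Thus Theorem 3(ii) has the correct logarithmic form, and its exponent must satisfy $\kappa\le\beta/\gamma$.

### E. Implications for Choice of Wavelet

Lilly and Olhede [5] favor the Airy family $\gamma=3$ because its third-order bias term vanishes. Theorem 3 adds a nonperturbative property of this family. The ridge estimate of the signal, together with its first two transform time derivatives, is enough to recover any signal with a uniform error bound. Those derivatives are already computed in [5] to estimate the instantaneous frequency, the bandwidth, and the second modulation function.

For given duration $\sqrt{\beta\gamma}$, Theorem 4 shows a cost of taking $\gamma$ large. The best possible stability exponent is at most $\beta/\gamma$, which then becomes small.

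## V. Discussion

The two working principles of ridge analysis have been shown to hold for every signal of finite energy. The underlying fact is that the modulus of an analytic wavelet transform must vary across scale by a definite amount. This forces ridges to appear near the energy, and smallness of the samples then needs to be propagated only over a controlled distance.

Several matters remain open. The constants have not been optimized, and the best exponent $\kappa$ is unknown. With transform values alone taken at the exact ridge, Theorem 3 is proved only for order $(1,1)$; for $\gamma>1$ we need either the scale grid or the derivatives. Morse wavelets with $\gamma<1$ are covered by Theorems 1 and 2 only, and phase ridges have not been treated. Finally, the theorem recovers the signal that was analyzed, including any noise it contains. Separating that signal into meaningful components still requires a model.

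## Appendix A. Proof of Lemma 1

By (2), $W_x^\Phi(z)=c_\psi^{-1}\int K_\Phi(z,z')W_x(z')\,d\mu(z')$, where

$$
K_\Phi(z,z')=\frac1{2\pi}\int_0^\infty\Phi(s\omega)\Psi(s'\omega)e^{i\omega(t-t')}d\omega .
$$

Split this integral with a smooth dyadic partition of unity. Integrating by parts $n_0$ times, or not at all, bounds the piece at $\omega\approx\lambda$ by

$$
C[\Phi]\,(ss')^b\lambda^{1+2b}\big(1+(s+s'+|t-t'|)\lambda\big)^{-n_0}.
$$

Summing over dyadic $\lambda$ gives $|K_\Phi|\le C[\Phi]k_b$, which proves (a). Part (b) holds because $s\partial_t\ln k_b$ and $s\partial_s\ln k_b$ are bounded.

For (c), inequality (3) gives $k_be^{bd/2}\le k_{b/2}$. The kernel $k_{b/2}$ is symmetric, and

$$
\int k_{b/2}(z,z')\,d\mu(z')=\frac2b\int_0^\infty\frac{(ss')^{b/2}}{(s+s')^{b}}\frac{ds'}{s'}
$$

is a finite constant. By Schur's test, $k_{b/2}$ defines a bounded operator on $L^2(\mu)$. This proves the bound on $wM_x$.

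The kernel $c_\psi^{-1}K_{\Psi^*}$ defines the orthogonal projection $\Pi$ onto the space of transforms. Define $y$ by $W_y=\Pi(wW_x)$. Then $wW_x-W_y$ is obtained from $wW_x$ by the kernel

$$
c_\psi^{-1}K_{\Psi^*}(z,z')\left(\frac{w(z)}{w(z')}-1\right).
$$

Its modulus is at most $Ck_b(e^{\eta d}-1)\le C\eta\,k_{b/2}$, which completes the proof. ∎

## Appendix B. Proof of Lemma 3 for the Exact Rule

The sample points may lie anywhere in their octave, so this proof also covers the grid rule for order $(1,1)$. The scheme follows the theory of propagation of smallness [16], and the use of Bézout's theorem is in the spirit of [17]. Throughout, $L$ is sufficiently large.

**Step 1: Holomorphic extension.** We have $W_y(t+\tau s,\lambda s)=W_y^\Phi(t,s)$ with $\Phi(\omega)=\Psi(\lambda\omega)e^{i\tau\omega}$. By (4) and Cauchy's estimates there is $\rho\in(0,\frac12)$ such that $[\Phi]\le C$ for complex $\tau,\lambda$ with $|\tau|,|\lambda-1|<\rho$. Let $\Delta(z,r)$ be the complex polydisc with center $z=(t,s)$ and both radii $rs$. Then $W_y$ extends holomorphically to $\Delta(z,\rho)$, where

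$$
|W_y|\le C_1M_y(z). \tag{15}
$$

Translate and dilate so that $Q=[0,1)\times[1,2)$. Put $F=W_y/(CM_y(z_Q))$, with $C\ge1$ so large that $|F|\le1$ on every polydisc of radii $\rho$ centered in $\overline Q$. Write

$$
F_{jk}=\partial_t^j\partial_s^kF,\qquad \xi=e^{-L},\qquad n=\lfloor L^{1/3}\rfloor .
$$

Equation (5) becomes

$$
F_{0q}=\lambda_{p0}(s)F_{p0}+\sum_{(j,k)\in J}\lambda_{jk}(s)F_{jk},\qquad\lambda_{jk}(s)=(-i)^ja_{jk}\,s^{j+k-q}. \tag{16}
$$

**Step 2: Selection of a good point.** Divide $\overline Q$ into a fixed number of closed squares of side at most $\rho/4$. One of them, $I_0\times[s_1,s_2]$, contains a point with $|F_{jk}|\le\xi$ for all $(j,k)\in J$, above each time in a set $T$ with $|T|\ge c$.

Let $P$ be the Taylor polynomial of $F$ of degree $d_0=\lceil4L\rceil$ at the center of this square. On the polydisc of radii $\rho/2$ about that center, $|F-P|\le\xi^2$. Cauchy's estimates give, on the square,

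$$
|F_{jk}|\le L^n,\qquad|F_{jk}-P_{jk}|\le\xi\qquad(j+k\le n+1). \tag{17}
$$

Put $B=\sum_J|P_{jk}|^2$. For $t\in I_0$, let $g(t)$ be the least minimizer of $B(t,\cdot)$ on $[s_1,s_2]$. The function $g$ is semialgebraic, hence smooth outside a finite set [18]. Its graph lies in the zero set of a nonzero polynomial $Z$ of degree at most $2d_0+1$. Indeed, we may take $Z=(s-s_1)(s-s_2)\partial_sB$, or $Z=s-s_1$ if $\partial_sB\equiv0$.

Let $G$ be a real polynomial of degree at most $d_0$. For all but finitely many values $v$, the polynomials $G-v$ and $Z$ are coprime. By Bézout's theorem, $\widetilde G(t)=G(t,g(t))$ takes each such value at most $d_0(2d_0+1)$ times. If $|\widetilde G|\le2L^n$, a change of variables therefore gives

$$
\int_{I_0}\frac{|\widetilde G'|}{|\widetilde G|+\xi}\,dt\le CL^2\int_{-2L^n}^{2L^n}\frac{dv}{|v|+\xi}\le CL^3 .
$$

In the same way, $\int_{I_0}|g'|\,dt\le CL^2$.

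Apply this to the real and imaginary parts of all $P_{jk}$ with $j+k\le n$. There are fewer than $L$ such functions, so the integrals sum to at most $CL^4$. Hence there is $t_*\in T$ at which $g$ is differentiable and all the integrands, including $|g'|$, sum to at most $L^5/10$.

Put $z_*=(t_*,g(t_*))$ and $v=g'(t_*)$. By (17) and the minimality of $g$, the following hold at $z_*$:

$$
|v|\le L^5,\qquad|F_{jk}|\le C\xi\quad\text{for }(j,k)\in J, \tag{18}
$$

$$
|F_{j+1,k}+vF_{j,k+1}|\le L^5\big(|F_{jk}|+\xi\big)\quad\text{for }j+k\le n. \tag{19}
$$

**Step 3: Derivatives at the good point.** Put $\zeta=e^{-\sqrt L}$. We claim that

$$
|F_{jk}(z_*)|\le\sqrt\zeta\qquad(j+k\le n,\ k<q). \tag{20}
$$

There are three cases.

*Case $p=q=1$.* By (16), $F_{j1}=-ia_{10}F_{j+1,0}+a_{00}F_{j0}/s$. Since $|1-ia_{10}v|\ge1$, (18) and (19) give $|F_{j+1,0}|\le CL^5(|F_{j0}|+\xi)$. Iterating $n$ times proves (20).

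*Case $p>q$ and $|v|\le\zeta$.* For $k<q$ we have $|F_{0k}|\le C\xi$. By (17) and (19),

$$
|F_{j+1,k}|\le L^5(|F_{jk}|+\xi)+\zeta L^n .
$$

Hence $|F_{jk}|\le(3L^5)^jL^n\zeta\le\sqrt\zeta$.

*Case $p>q$ and $|v|>\zeta$.* Let

$$
E_m=\xi+\max\{|F_{jk}|:\ j+k\le m,\ k\le q\},
$$

so that $E_0\le C\xi$. For $1\le m\le n$ we have $|F_{m0}|\le CE_{m-1}$. This follows from (18) if $m<p$. If $m\ge p$, it follows by differentiating (16) $m-p$ times in $t$, since all the other terms then have total order below $m$.

Next, (19) gives

$$
|F_{m-k,k}|\le\zeta^{-1}\big(|F_{m-k+1,k-1}|+L^5E_{m-1}\big)\qquad(1\le k\le\min\{q,m\}).
$$

So $E_m\le CL^5\zeta^{-q}E_{m-1}$, and $E_n\le\exp(-L+CL^{5/6})$. This proves (20).

We now remove the restriction $k<q$, by showing that

$$
|F_{jk}(z_*)|\le L^k\sqrt\zeta\qquad(j+pk\le n). \tag{21}
$$

For $k<q$ this follows from (20). For $k\ge q$, differentiate (16) $j$ times in $t$ and $k-q$ times in $s$. A term in which $r$ derivatives fall on the coefficient has a factor at most $C(2n)^r$. It involves some $F_{j'k'}$ with $j'\le j+p$ and $k'\le k-1-r$, so that $j'+pk'\le n$. By induction on $k$,

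$$
|F_{jk}|\le C\sqrt\zeta\sum_{r\ge0}(2n)^rL^{k-1-r}\le L^k\sqrt\zeta .
$$

Expand $F$ about $z_*$. Use (21) for the terms of total degree at most $n/p$, and $|F|\le1$ for the rest. This gives $|F|\le\exp(-L^{1/4})$ on the polydisc of radii $\rho/2$, which contains $\Delta(z_*,\rho/4)$.

**Step 4: Propagation.** Define

$$
\mathcal N(z)=\frac{\sup_{\Delta(z,\rho/4)}|W_y|}{C_1M_y(z)} .
$$

By (15) and Hadamard's three-circles theorem on complex lines through $z$,

$$
|W_y|\le C_1M_y(z)\,\mathcal N(z)^{1/2}\qquad\text{on }\Delta(z,\rho/2).
$$

There is $r_0>0$ such that $d(z,z')\le r_0$ implies both $\Delta(z',\rho/4)\subset\Delta(z,\rho/2)$ and $M_y(z)\le2M_y(z')$. For such points $\mathcal N(z')\le2\mathcal N(z)^{1/2}$. Iterating along a geodesic gives

$$
\mathcal N(z)\le4\,\mathcal N(z_*)^{2^{-k}},\qquad k=\lceil d(z,z_*)/r_0\rceil .
$$

Step 3 shows that $\mathcal N(z_*)\le C\exp(-L^{1/4})$. If $c_0$ is small and $d(z,Q)\le c_0\ln L$, then $2^{-k}\ge cL^{-1/8}$. So $\mathcal N(z)\le C\exp(-cL^{1/8})$, which is stronger than required. ∎

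## Appendix C. Proof of Lemma 3 for the Grid Rule

Here $\gamma>1$, and we put $\gamma'=\gamma/(\gamma-1)$. One of the $N$ grid scales in the octave accounts for at least a fraction $1/N$ of the given times. Translate and dilate so that this scale is $1$ and $I$ begins at $0$. Multiply $y$ by a constant so that $M_y(z_0)=1$, where $z_0=(0,1)$.

The function $f(\tau)=W_y(\tau,1)$ then satisfies $|f|\le Ce^{-L}$ on a set $T\subset[0,1]$ with $|T|\ge c$.

**Step 1: Propagation in time.** By (4), Young's inequality, and Cauchy's estimates,

$$
[\Psi(\omega)e^{i\omega\tau}]\le C\exp(C|\tau|^{\gamma'})\qquad(\tau\in\mathbb C).
$$

So $f$ is entire and obeys the same bound. For real $\tau$, Lemma 1 and (3) give $|f(\tau)|\le C(1+|\tau|)^C$.

Put $n=\lfloor\sqrt L\rfloor$ and $r=n^{1/\gamma'}$, so that $|f|\le e^{Cn}$ on $|\tau|\le r$. The Taylor polynomial $P$ of $f$ at zero, of degree $n-1$, satisfies

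$$
|f(\tau)-P(\tau)|\le(C|\tau|/r)^n\qquad(|\tau|\le r/2).
$$

Since $e^{-L}\le r^{-n}$, we have $|P|\le(C/r)^n$ on $T$.

Remez's inequality [16] states that a real polynomial of degree at most $n$ satisfies $\sup_{I'}|P|\le(4|I'|/|T|)^n\sup_T|P|$, for any interval $I'\supset T$. Apply it to the real and imaginary parts of $P$ on $[-\sqrt r,\sqrt r\,]$. For large $L$ this gives

$$
|f(\tau)|\le(C/\sqrt r)^n\le e^{-n}\qquad(-\sqrt r\le\tau\le\sqrt r). \tag{22}
$$

**Step 2: Propagation in scale.** Let $d(z,z_0)\le R$ and $\Lambda\ge e^R$. Then $|t|$, $s$, and $1/s$ are at most $e^R$. We have $W_y(z)=W_y^\Phi(z_0)$ with $\Phi(\omega)=\Psi(s\omega)e^{i\omega t}$. Introduce the cutoff

$$
\chi=e^{-\varphi},\qquad\varphi(\omega)=(\omega/\Lambda)^{2\gamma}+\frac1{\Lambda\omega}.
$$

With $c_1=\min\{b,1\}$, we have for $k\le n_0$

$$
|(\omega\partial_\omega)^k(1-\chi)|\le C\min\{1,\varphi\}\le C\Lambda^{-c_1}\big(\omega^{2\gamma c_1}+\omega^{-c_1}\big).
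$$

Since $\beta-c_1\ge b$, it follows that

$$
[(1-\chi)\Phi]\le Ce^{CR}\Lambda^{-c_1}. \tag{23}
$$

For the remaining part, put $G=\chi\Phi/\Psi$. In a fixed narrow sector about the positive axis, (4) gives

$$
|G(\omega)|\le\exp\left(C\Lambda^{4\gamma}-\tfrac14(|\omega|/\Lambda)^{2\gamma}-\frac1{2\Lambda|\omega|}\right).
$$

Let $g(\tau)=\frac1{2\pi}\int_0^\infty G(\omega)e^{-i\omega\tau}d\omega$. Rotate the ray of integration to the edge of the sector on which $e^{-i\omega\tau}$ decays. This yields

$$
|g(\tau)|\le\exp\big(C\Lambda^{4\gamma}-c\sqrt{|\tau|/\Lambda}\,\big).
$$

Now $W_y^{\chi\Phi}(z_0)=\int g(\tau)f(\tau)\,d\tau$. Splitting this integral at $|\tau|=\sqrt r$ and using (22), we find

$$
|W_y^{\chi\Phi}(z_0)|\le\exp(C\Lambda^{4\gamma})\left[e^{-n}+\exp\big(-c\,r^{1/4}\Lambda^{-1/2}\big)\right].
$$

Choose $\Lambda=L^{c_2}$, with $0<(4\gamma+\frac12)c_2<1/(8\gamma')$. The last bound is then at most $1/L$ for large $L$. Combining it with (23) and with $M_y(z)\ge e^{-CR}$ gives

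$$
|W_y(z)|\le Ce^{CR}L^{-c_1c_2}M_y(z).
$$

The lemma follows on taking $R=c_0\ln L+\operatorname{diam}Q$ with $c_0$ small. ∎

## Appendix D. Proof of Theorem 4

Take $\Psi=\omega^\beta e^{-\omega^\gamma}$, and let $g$ be a nonzero real smooth function supported in $(0,1)$. For $K\ge1$ and a small constant $\nu>0$, define

$$
X_\pm(\omega)=e^{-\omega}\pm i\nu K^{-\beta}g(\omega-K),\qquad\omega>0 .
$$

The two signals have equal norms, bounded above and below, and $\|x_+-x_-\|=cK^{-\beta}$. Write their transforms as $W_{x_\pm}=s^\beta(F_0\pm i\nu F_K)$. Here

$$
F_0(t,s)=\frac1{2\pi}\int_0^\infty\omega^\beta e^{-(s\omega)^\gamma}e^{-(1-it)\omega}d\omega,
$$

and $|F_0(t,0)|=c\,(1+t^2)^{-(\beta+1)/2}$.

Rotating the ray of integration by $\pm\pi/(4\gamma)$, according to the sign of $t$, gives $|s\partial_sF_0|\le Cs^\gamma|F_0(t,0)|$. Integration in $s$ gives the same bound for $|F_0(t,s)-F_0(t,0)|$. Repeated integration by parts in $\omega$ gives

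$$
|F_K|+|s\partial_sF_K|\le C|F_0(t,0)|,
$$

uniformly in $s$ and $K$.

We may therefore fix $\nu$ and $s_0>0$, independently of $K$, so that

$$
s\,\partial_s\ln|W_{x_\pm}|\ge\beta/2\qquad(s\le s_0).
$$

Neither signal has a ridge point with $s\le s_0$. All sample points thus lie in octaves contained in $s\ge s_0/2$.

Let $y=x_+-x_-$, whose spectrum lies in $\omega\ge K$. Each component of $Sy$ is a value of $W_y^\Phi$ for one of finitely many filters $\Phi=(i\omega)^j\omega^k\Psi^{(k)}$. The supremum of $|W_y^\Phi|^2$ over an octave is at most a constant times the integral of $|W_y^\Phi|^2+|s\partial_sW_y^\Phi|^2$ over that octave, with respect to $ds/s$. By Plancherel's theorem,

$$
\|Sy\|^2\le C\|y\|^2\sum_\Phi\int_{s_0K/2}^\infty\big(|\Phi|^2+|\omega\Phi'|^2\big)\frac{d\omega}{\omega}\le Ce^{-cK^\gamma}.
$$

Normalizing the two signals and taking $K=C[\ln(1/\delta)]^{1/\gamma}$ completes the proof. ∎

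## References

[1] N. Delprat, B. Escudié, P. Guillemain, R. Kronland-Martinet, P. Tchamitchian, and B. Torrésani, "Asymptotic wavelet and Gabor analysis: Extraction of instantaneous frequencies," *IEEE Trans. Inf. Theory*, vol. 38, no. 2, 1992.

[2] R. A. Carmona, W. L. Hwang, and B. Torrésani, "Characterization of signals by the ridges of their wavelet transforms," *IEEE Trans. Signal Process.*, vol. 45, no. 10, 1997.

[3] R. A. Carmona, W. L. Hwang, and B. Torrésani, "Multiridge detection and time-frequency reconstruction," *IEEE Trans. Signal Process.*, vol. 47, no. 2, 1999.

[4] S. Mallat, *A Wavelet Tour of Signal Processing*, 2nd ed. Academic Press, 1999.

[5] J. M. Lilly and S. C. Olhede, "On the analytic wavelet transform," *IEEE Trans. Inf. Theory*, vol. 56, no. 8, 2010.

[6] I. Daubechies, J. Lu, and H.-T. Wu, "Synchrosqueezed wavelet transforms: An empirical mode decomposition-like tool," *Appl. Comput. Harmon. Anal.*, vol. 30, 2011.

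[7] G.-R. Liu, Y.-C. Sheu, and H.-T. Wu, "Probabilistic analysis of scalogram ridges in signal processing," arXiv:2501.00270.

[8] S. Mallat and S. Zhong, "Characterization of signals from multiscale edges," *IEEE Trans. Pattern Anal. Mach. Intell.*, vol. 14, no. 7, 1992.

[9] Y. Meyer, *Wavelets: Algorithms and Applications*. SIAM, 1993.

[10] Z. Berman and J. S. Baras, "Properties of the multiscale maxima and zero-crossings representations," *IEEE Trans. Signal Process.*, vol. 41, no. 12, 1993.

[11] J. M. Lilly and S. C. Olhede, "Higher-order properties of analytic wavelets," *IEEE Trans. Signal Process.*, vol. 57, no. 1, 2009.

[12] I. Daubechies, "The wavelet transform, time-frequency localization and signal analysis," *IEEE Trans. Inf. Theory*, vol. 36, no. 5, 1990.

[13] F. I. Mautner, "Geodesic flows on symmetric Riemann spaces," *Ann. of Math.*, vol. 65, 1957.

[14] J. M. Combes and L. Thomas, "Asymptotic behaviour of eigenfunctions for multiparticle Schrödinger operators," *Commun. Math. Phys.*, vol. 34, 1973.

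[15] N. Holighaus, G. Koliander, Z. Průša, and L. D. Abreu, "Characterization of analytic wavelet transforms and a new phaseless reconstruction algorithm," arXiv:1906.00738.

[16] A. Logunov and E. Malinnikova, "Lecture notes on quantitative unique continuation for solutions of second order elliptic equations," arXiv:1903.10619.

[17] Y. Yomdin and G. Comte, *Tame Geometry with Application in Smooth Analysis*. Springer, 2004.

[18] J. Bochnak, M. Coste, and M.-F. Roy, *Real Algebraic Geometry*. Springer, 1998.
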